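\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{The Sine--Gordon QFT in anti-de~Sitter spacetime:\\ convergent perturbation theory and an analytic family\\ of boundary conformal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the massless Sine--Gordon model on two-dimensional anti-de~Sitter spacetime with Dirichlet boundary conditions, for $\beta^2<4\pi$. We prove that the adiabatic limit exists and is holomorphic in the coupling, both in a disc around zero and in the whole right half-plane. The perturbation series therefore converges without any cutoff, and after a conformal change of variable it converges at every positive coupling. For each such coupling the global Hamiltonian has a trace-class heat kernel, and the model defines a unitary conformal theory on the boundary with a convergent operator product expansion. We show that its scaling dimensions and OPE coefficients depend analytically on the coupling along the entire flow, which starts at the free boson and whose bulk correlation functions tend to those of the flat-space model.
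\end{abstract}

\section{Introduction}

On a two-dimensional spacetime, the massless Sine--Gordon model has the action
\begin{equation}
S=\int\Big[-\frac12\nabla^\mu\phi\nabla_\mu\phi+2\lambda g\cos(\beta\phi)\Big]\dd\mathrm{vol},
\end{equation}
where $\lambda$ is the coupling and $g$ is a cutoff function. For $\beta^2<4\pi$, normal ordering removes all ultraviolet divergences. The Euclidean model in flat space was constructed by Fr\"ohlich~\cite{F}, and its infinite-volume limit by Fr\"ohlich and Park~\cite{FP}. Finite-volume constructions now cover all $\beta^2<8\pi$~\cite{BRV}. In Lorentzian signature, the perturbation series was shown to converge for compactly supported $g$ in Refs.~\cite{BR,BFR}, and Cadamuro, Fr\"ob and Moreira Ferrera~\cite{CFM} carried this over to de~Sitter spacetime. These bounds on the series deteriorate in the adiabatic limit $g\to1$. That limit has been controlled by expansion methods when the field is given a mass~\cite{FS,BPR}, which makes its propagator integrable.

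The authors of Ref.~\cite{CFM} ask for an extension to anti-de~Sitter (AdS) spacetime, and identify the adiabatic limit as the obstacle to applying the AdS/CFT dictionary. The question is of wider interest, because AdS is used as an infrared regulator that preserves a large symmetry group~\cite{CW,PPTRV}. In this approach a renormalization group flow in the bulk is encoded in a one-parameter family of conformal theories on the boundary. The scaling dimensions and OPE coefficients are expected to vary smoothly all the way from the ultraviolet theory at small radius to the flat-space theory at large radius. This expectation underlies the bootstrap study of the Sine--Gordon model by Antunes et al.~\cite{A}, and the flow equations of Loparco et al.~\cite{L}. Rigorous work on AdS includes structural results~\cite{BBMS,R} and functional integrals with a volume cutoff, whose removal can give a trivial boundary functional~\cite{GT}. The free-fermion point $\beta^2=4\pi$ was solved by Jancovici and T\'ellez~\cite{JT}. We know of no interacting theory for which the expected smoothness along the whole flow has been established.

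The goal of this work is to prove it, in the stronger form of analyticity, for the Sine--Gordon model. We set the AdS radius to one and write $a=\beta^2/(4\pi)$. We work in imaginary time and return to real time by reflection positivity. The bulk observables form the algebra $\cA$ generated by Weyl operators and smeared vertex operators (Sec.~\ref{sec:vertex}).

\begin{theorem}
Let $0<\beta^2<4\pi$. There is $\lambda_*>0$ such that the following holds, with $\mathcal U=\{\re\lambda>0\}\cup\{|\lambda|<\lambda_*\}$.
\begin{enumerate}
\item For $O\in\cA$ and $\lambda\in\mathcal U$, the adiabatic limit $\ev{O}_\lambda$ exists. It is independent of the cutoffs, invariant under all isometries, and holomorphic on $\mathcal U$. In particular the perturbation series converges for $|\lambda|<\lambda_*$ and determines the theory for all $\lambda>0$.
\item For $\lambda\ge0$, the Hilbert space $\cH_\lambda$ carries a unitary positive-energy representation of the universal cover of $\mathrm{SL}(2,\mathbb R)$ with a unique vacuum. For $0<t\le1$ its Hamiltonian satisfies
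\begin{equation}\label{eq:trace}
\tr e^{-tH_\lambda}\le e^{K(\lambda+\lambda^{2/(2-a)})}\prod_{k\ge1}(1-e^{-kt})^{-1},
\end{equation}
where $K$ depends only on $\beta$.
\item For $\lambda\ge0$, each lowest-weight vector defines a primary boundary operator. The correlation functions of these operators are conformally covariant, reflection positive and crossing symmetric, and have a convergent operator product expansion (OPE).
\item Let $\lambda_0\ge0$ and $E\notin\operatorname{spec}H_{\lambda_0}$. The number of primaries of dimension below $E$ is constant for $\lambda\ge0$ near $\lambda_0$. An orthonormal basis of them can be chosen so that their dimensions, correlation functions and OPE coefficients extend holomorphically to a neighbourhood of $\lambda_0$.
\item If the radius $R$ is restored by $\lambda=2^{-a}\mu R^{2-a}$, the bulk correlation functions converge as $R\to\infty$ to those of the flat-space model with coupling $\mu$, in the infinite-volume state obtained from Dirichlet boundary conditions.
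\end{enumerate}
\end{theorem}

The proof differs from the compactly supported case in three ways. First, the AdS propagator just fails to be integrable. The usual tree expansion then diverges, and we replace trees by Euler tours, using that the interaction is even. Second, to reach large couplings we use a Lee--Yang property of the two-dimensional Coulomb gas, and transport decay estimates by analyticity as in Penrose and Lebowitz~\cite{PL}. Third, the Hilbert space depends on $\lambda$, so that perturbation theory for operators does not apply. We obtain discreteness of the spectrum by combining correlation inequalities with the Schwarz--Pick lemma, and analyticity from a theorem on meromorphic functions of two variables.

The paper is organized as follows. Sec.~\ref{sec:free} introduces the free field and its vertex operators. Parts 1 and 5 of the theorem are proved in Sec.~\ref{sec:adiabatic}. In Sec.~\ref{sec:spectrum} we prove part 2 and the analyticity of the spectrum, and in Sec.~\ref{sec:boundary} we construct the boundary theory and complete the proof. The Lee--Yang property and the cluster expansion are derived in the two appendices. Throughout, $K$ denotes finite constants that may change from line to line.

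\section{Free massless scalar field on anti-de~Sitter}\label{sec:free}

\subsection{The anti-de~Sitter spacetime}

Global AdS$_2$ has the metric $(-\mathrm dt^2+\mathrm dx^2)/\sin^2x$ with $0<x<\pi$. In imaginary time $\tau$ it becomes the hyperbolic plane $\HH$, realized as the strip with coordinate $w=\tau+ix$. We also use the upper half-plane, with $\zeta=e^w$, and the unit disc. We write $d$ for the distance, $\mathrm dA$ for the area element, and $M_t$ for the cylinder obtained by identifying $\tau$ with $\tau+t$. For a holomorphic map $\psi$ between these surfaces, $\|\psi'\|$ is the norm of its derivative in the hyperbolic metrics. The Schwarz--Pick lemma states that $\|\psi'\|\le1$.

The free field $\phi$ with Dirichlet boundary conditions is the centred Gaussian field with covariance
\begin{equation}\label{eq:C}
C=-\frac1{2\pi}\ln\tanh\frac d2=\sum_{k\ge1}\frac{\sin kx\,\sin kx'}{\pi k}\,e^{-k|\tau-\tau'|},
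\end{equation}
and we denote its expectation by $\E$. Its Hamiltonian $H_0$ has $\tr e^{-tH_0}=\prod_k(1-e^{-kt})^{-1}$. The kernel $C$ decays like $e^{-d}$, while the area of a ball of radius $d$ grows like $e^d$. Thus $C(p,\cdot)$ is square integrable but not integrable. The operator $C$ is bounded on $L^2(\HH)$. The field on $M_t$ is defined with the Dirichlet Green function of $M_t$.

\subsection{Vertex operators}\label{sec:vertex}

Let $\phi_\delta$ be the average of $\phi$ over a hyperbolic circle of radius $\delta$. Test functions are always bounded, measurable and compactly supported. On $\HH$ and on $M_t$, the limits
\begin{equation}\label{eq:V}
V_\pm(k)=\lim_{\delta\to0}\int k\,(\delta/2)^{-a}e^{\pm i\beta\phi_\delta}\dd A,\qquad V(k)=V_+(k)+V_-(k),
\end{equation}
exist in every $L^p$ with $p<\infty$, and have all exponential moments~\cite{F,JSW}. On $\HH$, the correlation function of vertex operators with signs $\sigma_j$ at points $p_j$ is
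\begin{equation}
W=\exp\Big[-\beta^2\sum_{i<j}\sigma_i\sigma_jC(p_i,p_j)\Big].
\end{equation}
In the upper half-plane, put $(\xi_j,\eta_j)=(\zeta_j,\bar\zeta_j)$ if $\sigma_j=+1$ and $(\xi_j,\eta_j)=(\bar\zeta_j,\zeta_j)$ otherwise. The Cauchy determinant formula gives
\begin{equation}\label{eq:cauchy}
W=(\det\mathsf M)^a,\qquad \mathsf M_{ij}=\frac{2i\sigma_i\sqrt{\im\zeta_i\,\im\zeta_j}}{\xi_i-\eta_j}.
\end{equation}

As in Ref.~\cite{CFM}, this bounds the perturbation series. In the unit disc let $s=1-|p|^2$, so that $\mathrm dA=4s^{-2}\mathrm d^2p$. We have $\mathsf M_{ii}=1$ and $|\mathsf M_{ij}|\le\sqrt{s_is_j}/|p_i-p_j|$. Choose $q>1$ with $aq<1$. Then $s^{-aq}$ is integrable and $|p-p'|^{-aq}$ is a Hilbert--Schmidt kernel on the disc. Expanding the determinant into cycles, we find that the Lebesgue integral of $|\det\mathsf M/\prod_j s_j|^{aq}$ over $n$ points is at most $K^nn!$. H\"older's inequality gives
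\begin{equation}\label{eq:basic}
\int W\prod_{j=1}^n|u(p_j)|\dd A(p_j)\le K^n(n!)^{1/q}\qquad\text{if }|u|\le Ks^{2-a}.
\end{equation}
For such $u$, which need not have compact support, the series for $\E e^{V(u)}$ converges absolutely.

The algebra $\cA$ is the linear span of the monomials
\begin{equation}\label{eq:monomial}
O=e^{i\phi(f)}\prod_{j=1}^nV_{\sigma_j}(k_j),
\end{equation}
with $f$ real. We call $O$ positive if all $k_j\ge0$. The support of $O$ is the union of the supports of its test functions. We write $O\in\cA_\ell$ if $n\le\ell$, all test functions are bounded by $\ell$, and the support is covered by $\ell$ unit balls. These balls may be arbitrarily far apart.

\section{The Sine--Gordon model and the adiabatic limit}\label{sec:adiabatic}

For complex test functions $z_\pm$ we define
\begin{equation}
Z(z_+,z_-)=\E\,e^{V_+(z_+)+V_-(z_-)},\qquad
\ev{O}_{z_+,z_-}=\frac{\E\big[O\,e^{V_+(z_+)+V_-(z_-)}\big]}{Z(z_+,z_-)}.
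\end{equation}
If $z_+=z_-=u$ we write $Z(u)$ and $\ev O_u$. The model with cutoff corresponds to $u=\lambda g$.

\subsection{Correlation inequalities}\label{sec:ineq}

Let $O$ be a positive monomial, and let $O'$ be obtained from it by replacing each $k_j$ by a function $k_j'$ with $|k_j'|\le k_j$. Then
\begin{equation}\label{eq:ginibre}
|\ev{O'}_{z,\bar z}|\le\ev O_u\qquad\text{whenever }|z|\le u.
\end{equation}
This is an inequality of Ginibre type~\cite{G,MMP,FP}, and we recall the argument. Take independent copies $\phi$ and $\phi'$ for the two sides, and multiply $\ev O_u-\re(e^{i\alpha}\ev{O'}_{z,\bar z})$ by the two positive partition functions. The observable and the total interaction are then superpositions, with non-negative coefficients, of terms $\cos\phi(F)\pm\cos(\phi'(F)+\vartheta)$. Each such term is twice the product of one and the same function, evaluated on the two independent and identically distributed fields $(\phi'\pm\phi)/\sqrt2$. Every term of the expanded exponential is therefore an integral of a square.

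In particular $\ev O_u$ increases with $u\ge0$. For bounded $u\ge0$ without compact support, we define it as the supremum over compactly supported truncations.

We next compare different surfaces. Let $M$ be $\HH$ or $M_t$, and let $\psi\colon\HH\to M$ be holomorphic and injective, with an image whose boundary is piecewise smooth. For a positive monomial $O$ supported in this image, let $\psi^*O$ have the test functions $\|\psi'\|^2f\circ\psi$ and $\|\psi'\|^{2-a}k_j\circ\psi$. For $u\ge0$ we claim that
\begin{equation}\label{eq:compare}
\ev O^M_u\le\ev{\psi^*O}_{u'}\qquad\text{whenever }u'\ge\|\psi'\|^{2-a}\,u\circ\psi .
\end{equation}
We may take $u$ compactly supported. By approximation, we may also assume that it vanishes in a thin layer inside the boundary of $\psi(\HH)$. Condition on the field outside $\psi(\HH)$. By the Markov property and conformal invariance, $\phi\circ\psi$ is then a free field on $\HH$ plus a real harmonic function. The normalization \eqref{eq:V} and the area element together produce the factor $\|\psi'\|^{2-a}$, and the harmonic function only produces phases. Hence \eqref{eq:ginibre} bounds the conditional expectation, and averaging gives \eqref{eq:compare}.

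Let $m_u(p)$ be the density of the functional $k\mapsto\ev{V_+(k)}_u$. Then \eqref{eq:compare} implies
\begin{equation}\label{eq:comparem}
m^M_u(\psi(p))\le\|\psi'(p)\|^{-a}m_{u'}(p)
\end{equation}
at all Lebesgue points.

We first apply this to the map $\psi(p)=bp$ of the disc, with $b<1$, for which $\|\psi'\|\le\min(b,Ks)$. For constant $u=\lambda$, the coupling $\lambda\|\psi'\|^{2-a}$ satisfies \eqref{eq:basic}, so that $\ev O_\lambda$ is finite. It is invariant under isometries, being a supremum over all truncations. Hence $m_\lambda$ is a finite constant $m(\lambda)$, and \eqref{eq:comparem} gives $m(\lambda)\le b^{-a}m(b^{2-a}\lambda)$. It follows that
\begin{equation}\label{eq:m}
\lambda m(\lambda)\le m(1)\big(\lambda+\lambda^{2/(2-a)}\big),\qquad
0\le\ln Z(u)\le2m(\|u\|_\infty)\|u\|_1\quad(u\ge0).
\end{equation}
Finally, H\"older's inequality, \eqref{eq:ginibre} and invariance show that
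\begin{equation}\label{eq:realbound}
\ev{|O|^2}_u\le K_{\ell,\Lambda}\qquad(O\in\cA_\ell,\ 0\le u\le\Lambda).
\end{equation}

\subsection{Complex couplings}\label{sec:complex}

Let $\mathcal D$ be either the ball of test functions $u$ with $\|u\|_\infty\le\lambda_*$, or the sector of those with $|u|\le\Lambda$ and $|\arg u|\le\vartheta$, where $\Lambda<\infty$ and $\vartheta<\pi/2$. We will show that $Z(u)\neq0$ on $\mathcal D$, and that for $O\in\cA_\ell$ and $u,u'\in\mathcal D$
\begin{align}
|\ev O_u|&\le K_\ell,\label{eq:B}\\
|\ev O_u-\ev O_{u'}|&\le K_\ell\,e^{-c_0r}\quad\text{if $u=u'$ within distance $r$ of the support of $O$}.\label{eq:Loc}
\end{align}
Here $c_0>0$ depends only on $\beta$ and $\mathcal D$. For the ball, these statements are proved in Appendix~\ref{app:cluster}, which also fixes $\lambda_*$. We now treat the sector.

Call a polynomial stable if it does not vanish when all its variables have positive real part. In Appendix~\ref{app:LY} we prove that, for distinct points $p_j$ with arbitrary signs $\sigma_j$, the polynomial
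\begin{equation}\label{eq:LY}
P(z)=\sum_{S\subset\{1,\dots,n\}}W\big((p_j,\sigma_j)_{j\in S}\big)\prod_{j\in S}z_j
\end{equation}
is stable. Place the positive and negative charges on two interleaved square grids in the disc, and let $z_j$ be the integral of $z_{\sigma_j}$ over the corresponding square. The proof of \eqref{eq:basic} applies equally to these Riemann sums and gives uniform integrability. Thus $P$ converges to $Z(z_+,z_-)$, locally uniformly on finite-dimensional families.

Let $\partial_{\sigma,k}$ be the derivative with respect to $z_\sigma$ in a direction $k\ge0$. A derivative of a stable polynomial $P$ in a non-negative direction is stable or zero, and its quotient by $P$ has non-negative real part. By Hurwitz's theorem, $Z$ and all its iterated derivatives $\tilde Z$ in such directions therefore have no zeros when $z_\pm$ lie in a sector, and $\re(\partial_{\sigma,k}\tilde Z/\tilde Z)\ge0$ there.

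Write $z_\pm=|u|e^{\chi_\pm}$, with $|\im\chi_\pm|\le\vartheta'<\pi/2$ and $|\re\chi_\pm|\le K$. The couplings $|u|e^{s\chi_\pm}$ stay in a sector for $s$ in a fixed complex neighbourhood of $[0,1]$. As a function of $s$, each quotient $\partial_{\sigma,k}\tilde Z/\tilde Z$ takes values in the right half-plane and is positive at $s=0$. By the Schwarz--Pick lemma, its modulus at $s=1$ is at most a constant times its value at $s=0$. Multiplying these bounds gives
\begin{equation}\label{eq:harnack}
\Big|\Big\langle\prod_{j=1}^nV_{\sigma_j}(k_j)\Big\rangle_{z_+,z_-}\Big|\le K^n\Big\langle\prod_{j=1}^nV_{\sigma_j}(k_j)\Big\rangle_{|u|}\qquad(k_j\ge0).
\end{equation}

To include the Weyl operator in \eqref{eq:monomial}, put $h=\beta Cf$. This function is real, and its $L^2$ and $L^\infty$ norms are bounded on $\cA_\ell$. A Gaussian shift gives
\begin{equation}
\ev O_u=e^{-\frac12(f,Cf)}\,\frac{Z(ue^{-h},ue^{h})}{Z(u,u)}\,\Big\langle\prod_jV_{\sigma_j}(k_je^{-\sigma_jh})\Big\rangle_{ue^{-h},\,ue^h}.
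\end{equation}
The last factor is bounded by \eqref{eq:harnack} and \eqref{eq:realbound}, after splitting each $k_j$ into non-negative parts.

For the quotient, let $\Phi(\chi)=\ln Z(|u|e^{\chi_+},|u|e^{\chi_-})$. By \eqref{eq:harnack} with $n=1$, we have $|\Phi'(\chi)[k]|\le K\|k\|_1$. Cauchy's estimate then gives $|\Phi''(\chi)[k,k']|\le K\|k\|_1\|k'\|_\infty$. Since $\Phi''$ is symmetric, Riesz--Thorin interpolation yields $|\Phi''(\chi)[k,k]|\le K\|k\|_2^2$. By charge conjugation, the first derivative in the direction $(-h,h)$ vanishes when $\chi_+=\chi_-$. The logarithm of the quotient is therefore bounded by $K\|h\|_2^2$, which proves \eqref{eq:B}.

To obtain \eqref{eq:Loc}, consider $s\mapsto\ev O_{su}-\ev O_{su'}$. By \eqref{eq:B} for a slightly larger sector, this function is holomorphic and bounded for $|s|<2$ and $|\arg s|$ small. For $0\le s\le\lambda_*/\Lambda$ it is exponentially small in $r$, by the result for the ball. The two-constants theorem gives \eqref{eq:Loc} at $s=1$.

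\subsection{The adiabatic limit}

By \eqref{eq:Loc}, $\ev O_u$ extends to couplings without compact support, and \eqref{eq:B} and \eqref{eq:Loc} continue to hold. The extension depends holomorphically on any holomorphic parameters in $u$.

Let $0\le g_n\le1$ be any cutoffs with $g_n\to1$ almost everywhere. Up to an error $Ke^{-c_0r}$, we may truncate $g_n$ to a fixed compact set, on which we can pass to the limit. Hence
\begin{equation}
\ev O_{\lambda g_n}\to\ev O_\lambda\qquad\text{locally uniformly for }\lambda\in\mathcal U.
\end{equation}
The limit does not depend on the sequence, and is thus invariant under all isometries. Its Taylor coefficients at $\lambda=0$ are the limits of the perturbative coefficients with cutoff.

Since $\mathcal U$ is simply connected, there is a conformal map $\omega$ of $\mathcal U$ onto the unit disc with $\omega(0)=0$. Re-expanded in powers of $\omega(\lambda)$, the perturbation series converges on all of $\mathcal U$, and its $n$-th term only involves the perturbative orders up to $n$. This proves part 1 of the theorem.

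The same truncation has two further consequences. First, $\ev O_\lambda$ is continuous when the test functions converge in $L^1$ with a common bound and support. Second, $\ev{O\,\gamma O'}_\lambda\to\ev O_\lambda\ev{O'}_\lambda$ when the isometry $\gamma$ tends to infinity. Indeed, we may restrict the coupling to the $r$-neighbourhoods of the two supports, and then use that the Gaussian measure is mixing.

\subsection{Flat-space limit}

We now define the vertex operators with Euclidean circles and the factor $\delta^{-a}$, and smear with Lebesgue measure. Let $\ev O^L_\mu$ be the expectation in the Euclidean disc of radius $L$, with Dirichlet boundary conditions and coupling function $\mu$. In this normalization, \eqref{eq:compare} states that for positive monomials $\ev O^L_\mu$ increases with $\mu$ and decreases with $L$. For constant $\mu$, its limit as $L\to\infty$ is the flat-space state of part 5.

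The hyperbolic plane of radius $R$ is the disc $|p|<2R$ with line element $|\mathrm dp|/(1-|p|^2/4R^2)$. The coupling $\lambda=2^{-a}\mu R^{2-a}$ corresponds to $\mu_R=\mu(1-|p|^2/4R^2)^{a-2}$. For $L<2R$ we thus have
\begin{equation}
\ev O^{2R}_\mu\le\ev O^{2R}_{\mu_R}\le\ev O^L_{\mu_R}.
\end{equation}
We let first $R\to\infty$, using \eqref{eq:basic} on the right, and then $L\to\infty$. This proves part 5.

\section{The Hamiltonian and its spectrum}\label{sec:spectrum}

\subsection{Implementing symmetries}\label{sec:sym}

Let $\lambda\ge0$, and let $\Pi$ be the half-plane $\{\tau\le0\}=\{|\zeta|\le1\}$. Let $\theta$ be the reflection $\tau\to-\tau$, and $\Theta$ its antilinear action on observables. The form $\ev{\Theta F\cdot G}_\lambda$ is positive on observables supported in $\Pi$, since this holds for every $\theta$-symmetric cutoff. It defines the Hilbert space $\cH_\lambda$, in which $F$ has a class $[F]$ and $\Omega=[1]$. We have $\|[F]\|^2\le\ev{|F|^2}_\lambda$.

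The orientation-preserving isometries with $\gamma\Pi\subset\Pi$ form a semigroup, which acts by $T(\gamma)[F]=[\gamma F]$ with $T(\gamma)^*=T(\theta\gamma^{-1}\theta)$. The iterated Cauchy--Schwarz inequality and \eqref{eq:B} show that these operators are contractions, and they are strongly continuous in $\gamma$. By the theorem of L\"uscher and Mack~\cite{LM}, such a representation is the analytic continuation of a unitary representation of the universal cover of $\mathrm{SL}(2,\mathbb R)$, which is the symmetry group of AdS$_2$.

If $\mathsf T^t$ translates observables by $-t$ in $\tau$, then $[\mathsf T^tF]=e^{-tH_\lambda}[F]$ with $H_\lambda\ge0$. By clustering, the kernel of $H_\lambda$ is $\mathbb C\Omega$. The space is not one-dimensional: by \eqref{eq:ginibre}, $\|[V_+(k)]\|^2$ is at least its free value, which exceeds $(m(\lambda)\int k)^2$ if $k\ge0$ is concentrated near a point of $\partial\Pi$.

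Once we know that $H_\lambda$ has discrete spectrum, $\Omega^\perp$ is a direct sum of lowest-weight representations. Let $L_\pm$ be the raising and lowering operators. A primary vector $\Psi$ of dimension $\Delta$ satisfies $L_-\Psi=0$ and $H_\lambda\Psi=\Delta\Psi$, and then
\begin{equation}\label{eq:primary}
T(\gamma)\Psi=\gamma'(0)^\Delta e^{\gamma(0)L_+}\Psi,
\end{equation}
where $\gamma$ is written in the coordinate $\zeta$.

\subsection{A bound on the partition function}

We will show \eqref{eq:trace} by comparing the cylinder $M_t$ with the plane. Let $0\le g\le1$ depend only on $x$ and have compact support in $(0,\pi)$. The Feynman--Kac formula defines a Hamiltonian $H_g$ on Fock space with a positivity improving semigroup~\cite{KL}, and $\tr e^{-tH_g}=Z^{M_t}(\lambda g)\tr e^{-tH_0}$~\cite{HK}. Its ground state is unique and represents $\ev\cdot_{\lambda g}$. The ground state energy is $E_g=-\lim_{T\to\infty}T^{-1}\ln Z(\lambda g1_{[0,T]}(\tau))$. Differentiating with respect to the coupling, we obtain
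\begin{equation}\label{eq:lntr}
\ln\frac{\tr e^{-t(H_g-E_g)}}{\tr e^{-tH_0}}=2t\int_0^\lambda\!\dd\lambda'\int_0^\pi\Big[m^{M_t}_{\lambda'g}(x)-m_{\lambda'g}(x)\Big]\frac{g(x)\dd x}{\sin^2x}.
\end{equation}
Each of the two terms diverges as $g\to1$. To see the cancellation we choose a cutoff adapted to \eqref{eq:comparem}.

Let $\rho=t/4$ and $\epsilon<\rho/4$. The map $\iota(w)=(1-2\epsilon/\pi)w+i\epsilon$ sends the strip onto the narrower strip $\{\epsilon<x<\pi-\epsilon\}$. We put
\begin{equation}
g_\epsilon=\|\iota'\|^{2-a}.
\end{equation}
By symmetry it is enough to consider a point $ix$ with $x\le\pi/2$, and we write $\iota(ix)=iy$. Then $x\le y\le x+\epsilon$ and $g_\epsilon\le\min\{1,K(x/y)^{2-a}\}$. Hence $g_\epsilon/\sin^2x$ is integrable, and $g_\epsilon\to1$ as $\epsilon\to0$. We take compactly supported $g\le g_\epsilon$.

Suppose first that $y\le\rho/2$. The function
\begin{equation}
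\psi(w)=\frac{\rho\,w/b}{1+\sqrt{1-w^2/b^2}},\qquad b=\frac{\rho^2-y^2}{2\rho},
\end{equation}
maps the upper half-plane conformally onto the upper half-disc of radius $\rho$. It fixes $iy$, and $\psi'(iy)=(\rho^2-y^2)/(\rho^2+y^2)$.

We claim that $\psi$ maps the narrower strip into itself. On the real axis, $\im\psi$ vanishes for $|\tau|\le b$ and equals $\rho\sqrt{1-b^2/\tau^2}$ otherwise. This is even and non-decreasing in $|\tau|$, so its Poisson integral satisfies $\im\psi(\tau+ix')\ge\im\psi(ix')$. The right side is increasing and concave in $x'$, and equals $x'$ at $x'=0$ and $x'=y$. It is thus at least $\min(x',y)$. Since also $\im\psi<\rho$, the claim follows.

Consequently $\tilde\psi=\iota^{-1}\circ\psi\circ\iota$ maps $\HH$ injectively into $\{|\tau|<t/2\}$ and fixes $ix$. The Schwarz--Pick lemma, applied to $\psi$ on the full strip, gives
\begin{equation}
\|\tilde\psi'\|^{2-a}\,g_\epsilon\circ\tilde\psi=\|(\psi\circ\iota)'\|^{2-a}\le g_\epsilon .
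\end{equation}
Thus \eqref{eq:comparem} applies and yields
\begin{equation}\label{eq:near}
m^{M_t}_{\lambda'g}(x)\le\Big(\frac{\rho^2+y^2}{\rho^2-y^2}\Big)^am_{\lambda'g_\epsilon}(x)\le m_{\lambda'g_\epsilon}(x)+\frac{3y^2}{\rho^2}\,m(\lambda).
\end{equation}

If instead $y>\rho/2$, then $x>\rho/4$. We apply \eqref{eq:comparem} to a conformal map onto the Euclidean disc of radius $\rho/4$ around $ix$, and find $m^{M_t}_{\lambda'g}(x)\le(8x/\rho)^am(\lambda)$.

We insert these bounds into \eqref{eq:lntr} and let $g\uparrow g_\epsilon$. Then $m_{\lambda'g}\uparrow m_{\lambda'g_\epsilon}$, which cancels the first term on the right of \eqref{eq:near}. The upper limit of \eqref{eq:lntr} is therefore at most
\begin{equation}
Kt\lambda m(\lambda)\bigg[\frac1{\rho^2}\int_0^\rho\Big(\frac\rho x\Big)^a\dd x+\int_{\rho/4}^{\pi/2}\Big(\frac x\rho\Big)^a\frac{\mathrm dx}{x^2}\bigg]\le K\lambda m(\lambda),
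\end{equation}
uniformly in $\epsilon$ and $t\le1$, because $a<1$. We thus find cutoffs $g_n\to1$ along which \eqref{eq:lntr} is at most $K\lambda m(\lambda)+o(1)$.

Let $[F_1],\dots,[F_N]$ be orthonormal in $\cH_\lambda$. Their Gram matrix in the theory with cutoff $g_n$ tends to the identity, so that
\begin{equation}
\sum_j\ev{\Theta F_j\cdot\mathsf T^tF_j}_\lambda\le\liminf_{n\to\infty}\tr e^{-t(H_{g_n}-E_{g_n})}.
\end{equation}
Together with \eqref{eq:m}, this proves \eqref{eq:trace} and part 2 of the theorem.

\subsection{Analytic dependence on the coupling}\label{sec:analytic}

Fix $\lambda_0\ge0$ and write $\delta=\lambda-\lambda_0$. We call a function of $\lambda\ge0$ analytic if it extends holomorphically to a neighbourhood of $\lambda_0$. We will show that the low-energy part of $\cH_\lambda$ has constant dimension, and has a basis in which all matrix elements are analytic.

\paragraph{Regular families.} We call a family $\Psi_\lambda\in\cH_\lambda$ regular if there are $\alpha\ge0$ and $\ell$ with the following property. For every $E'$ there are a disc $D$ around $\lambda_0$ and finite sums $F^n_\lambda=\sum_jc^n_j(\lambda)F^n_j$, $n\in\mathbb N$, with coefficients holomorphic on $D$, such that
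\begin{equation}\label{eq:regular}
\sum_j|c_j^n|\le Ke^{\alpha n}\ \text{ on }D,\qquad \big\|[F^n_\lambda]-\Psi_\lambda\big\|\le Ke^{-E'n}\ \text{ on }D\cap[0,\infty).
\end{equation}
Here the $F^n_j\in\cA_\ell$ are monomials supported in $\Pi$ within distance $n+K$ of the point $w=i\pi/2$, and $K$ may depend on $E'$. Regular families are preserved by $T(\gamma)$ and by linear combinations with analytic coefficients.

Take $N$ regular families, and isometries $\gamma_i$ such that the half-planes $\gamma_i\Pi$ have disjoint interiors. We claim that
\begin{equation}\label{eq:product}
\lim_{n\to\infty}\Big\langle\prod_{i=1}^N\gamma_iF^{i,n}_\lambda\Big\rangle_\lambda
\end{equation}
exists and is analytic. By \eqref{eq:B}, the increments of this sequence are bounded by $Ke^{N\alpha n}$ on $D$. For real $\lambda$ we change one factor at a time, and apply the Cauchy--Schwarz inequality for the reflection in the boundary of its half-plane. This bounds the increments by $Ke^{(N\alpha-E')n}$. The two-constants theorem then gives the bound $Ke^{(N\alpha-E'/2)n}$ on a smaller disc $D'$, which depends only on $D$. This is summable for large $E'$. The same estimate shows that the limit does not depend on the approximating sequences.

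In particular, inner products of regular families are analytic. Moreover, for monomials $G\in\cA_{\ell'}$ supported in $\Pi$ and $E'>2\alpha$,
\begin{equation}\label{eq:overlap}
\big|\ev{\Theta G\cdot F^n_\lambda}_\lambda-([G],\Psi_\lambda)\big|\le K_{\ell'}\,e^{(\alpha-E'/2)n}\quad\text{on }D',
\end{equation}
where the inner product stands for its holomorphic extension.

\paragraph{Spectral projections.} We use Rothstein's theorem in the following form~\cite[Thm.~4.1]{JP}. Let $\mathcal R(\lambda,v)$ be holomorphic for $\lambda$ in a disc and $|v|<1$. Suppose that $\mathcal R(\lambda,\cdot)$ extends meromorphically to $\mathbb C$ for all $\lambda$ in a real interval $I$. Then $\mathcal R$ extends meromorphically to a neighbourhood of $I\times\mathbb C$.

By continuity in the test functions, there is a sequence of monomials $G_j$ whose classes are total in every $\cH_\lambda$. We put
\begin{equation}
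\mathcal R(\lambda,v)=\sum_{n\ge0}v^n\sum_jb_j\ev{\Theta G_j\cdot\mathsf T^nG_j}_\lambda ,
\end{equation}
with $b_j>0$ so small that, by \eqref{eq:B}, the inner sum is bounded uniformly in $n$ and in $\lambda$ near $\lambda_0$. For $\lambda\ge0$ the spectrum is discrete. Hence $\mathcal R(\lambda,\cdot)$ is meromorphic, and has a pole at $v=e^\Delta$ for every eigenvalue $\Delta$ of $H_\lambda$. Rothstein's theorem applies. The polar set of the extension avoids $|v|<1$, so its fibre over $\lambda_0$ is discrete.

Choose $E<E'$ such that this fibre avoids the circles $|v|=e^E$ and $|v|=e^{E'}$. By the Weierstrass preparation theorem, there are monic polynomials $q_<(X)$ and $q_>(X)$, with coefficients holomorphic in $\lambda$, whose roots lie in $e^{-E}<|X|\le1$ and $e^{-E'}<|X|<e^{-E}$ respectively. For $\lambda\ge0$ near $\lambda_0$, these roots include all eigenvalues of $e^{-H_\lambda}$ above $e^{-E'}$. Define the interpolation polynomial
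\begin{equation}
s_n(X)=\frac1{2\pi i}\oint\frac{q_<(X')-q_<(X)}{X'-X}\,\frac{\mathrm dX'}{X'^{\,n}\,q_<(X')\,q_>(X')},
\end{equation}
with the integral over the boundary of the annulus $e^{-E}<|X'|<2$. Its coefficients are holomorphic and bounded by $Ke^{En}$. The polynomial $X^nq_>(X)s_n(X)$ equals one at the roots of $q_<$, vanishes at those of $q_>$, and is bounded by $Ke^{(E-E')n}$ on $[0,e^{-E'}]$.

Let $P_\lambda$ be the spectral projection of $H_\lambda$ onto $[0,E)$. For any $F$ supported in $\Pi$, the observables $\mathsf T^nq_>(\mathsf T)s_n(\mathsf T)F$ thus approximate $P_\lambda[F]$ with an error $Ke^{(E-E')n}$. Since $E'$ can be arbitrarily large, $P_\lambda[F]$ is regular with $\alpha=E$. The discs in \eqref{eq:regular} do not depend on $F$.

\paragraph{No state decouples.} We must exclude that an eigenvector loses its overlap with all observables at $\lambda_0$, which would make the spectrum jump. We will show that for a regular family and $j\in\mathbb N$,
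\begin{equation}\label{eq:nodecouple}
([G],\Psi_\lambda)=O(\delta^j)\ \text{ for all }G\qquad\Longrightarrow\qquad\|\Psi_\lambda\|^2=O(\delta^{2j}).
\end{equation}
The idea is to vary the couplings on the two sides of $\partial\Pi$ independently. Let
\begin{equation}
\mathcal K_n(\lambda',\lambda)=\big\langle\Theta F^n_{\bar\lambda'}\cdot F^n_\lambda\big\rangle_{\lambda'1_{\theta\Pi}+\lambda1_\Pi}.
\end{equation}
By Sec.~\ref{sec:complex}, this is holomorphic near $(\lambda_0,\lambda_0)$. For large $E'$, the functions $\mathcal K_n(\lambda,\lambda)$ converge uniformly near $\lambda_0$ to the extension of $\|\Psi_\lambda\|^2$.

Write $\eta=\lambda'-\lambda$, and let $h$ be the indicator function of the part of $\Pi$ within distance $r$ of $i\pi/2$. By \eqref{eq:Loc}, replacing the coupling by $\lambda+\eta\,h\circ\theta$ changes $\mathcal K_n$ by at most $Ke^{2\alpha n-c_0(r-n)}$. For this coupling we have, as Taylor series in $\eta$,
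\begin{equation}
\ev{\Theta G\cdot F^n_\lambda}_{\lambda+\eta h\circ\theta}=\frac{\sum_p\eta^p\,\ev{\Theta(GV(h)^p)\cdot F^n_\lambda}_\lambda/p!}{\sum_p\eta^p\,\ev{V(h)^p}_\lambda/p!}.
\end{equation}
For $G\in\cA_\ell$, the product $GV(h)^p$ is a sum of at most $Ke^{pr}$ monomials in $\cA_{\ell+p}$, and similarly for $V(h)^p$. We apply \eqref{eq:overlap} and the hypothesis of \eqref{eq:nodecouple} to each of these monomials. It follows that the Taylor coefficients of $\mathcal K_n$ of order at most $2j$ in $\eta$ and less than $j$ in $\delta$ are bounded by
\begin{equation}
K\Big[e^{2jr+(2\alpha-E'/2)n}+e^{2\alpha n-c_0(r-n)}\Big].
\end{equation}
We choose $r=\kappa n$ with $\kappa$ large, and then $E'$ large, so that this tends to zero.

Now pass to the variables $\delta'=\lambda'-\lambda_0=\eta+\delta$ and $\delta$. The coefficient of $\delta'^{\,p}\delta^{q}$ in $\mathcal K_n$ then tends to zero if $q<j$ and $p+q<2j$. Since $\mathcal K_n(\lambda',\lambda)=\overline{\mathcal K_n(\bar\lambda,\bar\lambda')}$, the same holds with $p$ and $q$ exchanged. This covers all coefficients with $p+q<2j$, and \eqref{eq:nodecouple} follows.

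\paragraph{An analytic basis.} Choose $F_1,\dots,F_N$ such that the vectors $P_{\lambda_0}[F_i]$ form a basis of the range of $P_{\lambda_0}$. The Gram matrix of the $P_\lambda[F_i]$ is analytic, and thus invertible near $\lambda_0$. For any $F$, let $\Psi^F_\lambda$ be the component of $P_\lambda[F]$ orthogonal to these $N$ vectors. This family is regular and vanishes at $\lambda_0$.

Suppose that $\|\Psi^F_\lambda\|^2$ vanishes to a finite order $l$. For every $G$,
\begin{equation}
([G],\Psi^F_\lambda)=(\Psi^G_\lambda,\Psi^F_\lambda)=o(|\delta|^{l/2}).
\end{equation}
By analyticity this is $O(\delta^j)$ with $j=\lfloor l/2\rfloor+1$. Then \eqref{eq:nodecouple} gives $l\ge2j>l$, a contradiction. Hence $\Psi^F_\lambda=0$ on an interval that does not depend on $F$, and $P_\lambda$ has constant rank $N$ there.

Orthonormalizing the $P_\lambda[F_i]$, we obtain a basis of regular families. In this basis the matrices of all $T(\gamma)$ are analytic, and so is that of $H_\lambda$. For $\gamma(\zeta)=e^{-1}\zeta/(1+b\zeta)$ with small $b\ne0$, the operator $e^{H_\lambda}T(\gamma)$ acts on the range of $P_\lambda$ as the exponential of a non-zero multiple of $L_-$. Since $L_-$ is nilpotent there, its matrix is analytic too.

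The non-zero eigenvalues of $L_+L_-$ are $n(2\Delta+n-1)$ with $n\ge1$. They stay away from zero near $\lambda_0$, because the eigenvalues of $H_\lambda$ are continuous and the vacuum is unique. Thus the projection onto $\ker L_-$ is analytic. By Rellich's theorem~\cite[Ch.~II, \S6]{K}, a Hermitian matrix depending analytically on one real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis. We apply this to $H_\lambda$ on $\ker L_-$.

We conclude that the primaries of dimension below $E$ have an orthonormal basis of regular families, with analytic dimensions $\Delta_i(\lambda)$. Our restriction on $E$ excluded only a discrete set of values. By starting from a larger one, we obtain the same statement for every $E\notin\operatorname{spec}H_{\lambda_0}$.

\section{Boundary observables}\label{sec:boundary}

\subsection{Correlation functions and operator product expansion}

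Let $\Psi_1,\dots,\Psi_N$ be primaries. By Sec.~\ref{sec:analytic}, each is a member of a regular family, with approximants $F^{i,n}$. For distinct points $y_i$ on the boundary of the upper half-plane, choose orientation-preserving isometries with $\gamma_i(0)=y_i$ and disjoint half-planes $\gamma_i\Pi$. We define
\begin{equation}\label{eq:corr}
\ev{\mathcal O_1(y_1)\cdots\mathcal O_N(y_N)}=\prod_i\gamma_i'(0)^{-\Delta_i}\,\lim_{n\to\infty}\Big\langle\prod_i\gamma_iF^{i,n}\Big\rangle_\lambda ,
\end{equation}
where the limit is the one in \eqref{eq:product}.

By \eqref{eq:primary}, this does not change if $\gamma_i$ is replaced by $\gamma_i\circ\gamma$, with $\gamma\Pi\subset\Pi$ and $\gamma(0)=0$. Any two choices of $\gamma_i$ have a common refinement of this kind, so \eqref{eq:corr} is well defined. Invariance of $\ev\cdot_\lambda$ shows that it is M\"obius covariant with weights $\Delta_i$. For the basis constructed above it is analytic in $\lambda$.

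If all $y_i\in(-1,1)$, we can take $\gamma_i\Pi\subset\Pi$. The classes of the rescaled products in \eqref{eq:corr} then form a Cauchy sequence in $\cH_\lambda$, by the estimate for \eqref{eq:product} with $2N$ factors. We denote the limit by $\mathcal O_1(y_1)\cdots\mathcal O_N(y_N)\Omega$.

The reflection $\theta$ is the composition of $\zeta\to-1/\zeta$ with the parity $\zeta\to-\bar\zeta$. Parity combined with complex conjugation is an antiunitary involution of $\cH_\lambda$, which maps each primary to a conjugate primary of the same dimension. Hence the inner products of the above vectors are correlation functions \eqref{eq:corr}, with conjugate operators at the reflected points $1/y_i$. This is reflection positivity.

For one operator, \eqref{eq:primary} gives $\mathcal O(y)\Omega=e^{yL_+}\Psi$. We expand $\mathcal O_1(y_1)\mathcal O_2(y_2)\Omega$ in the orthogonal basis formed by $\Omega$ and the vectors $L_+^n\Psi_k$. The coefficients are derivatives of three-point functions. By covariance, these are fixed by one constant $c_{12k}$ for each ordering of the points. The expansion is therefore the OPE, and it converges in norm.

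It follows that the OPE converges inside any correlation function, provided that an interval containing $y_1$ and $y_2$ contains no other point. For four cyclically ordered points, both expansions in adjacent pairs converge to \eqref{eq:corr}, which is crossing symmetry. The $c_{12k}$ are values of three-point functions, and hence analytic in $\lambda$. This proves parts 3 and 4 of the theorem.

\subsection{Anomalous dimensions}

We finally check that the family is not trivial. At $\lambda=0$, the lowest odd and even states under $\phi\to-\phi$, apart from the vacuum, have $\Delta_1=1$ and $\Delta_2=2$. They contain one and two quanta of the lowest mode in \eqref{eq:C}, and are non-degenerate in their sectors.

By Sec.~\ref{sec:analytic} and the two-constants theorem, the large-$n$ expansion of $\ev{\Theta F\cdot\mathsf T^nF}_\lambda$ may be differentiated at $\lambda=0$. The derivatives $\Delta_k'(0)$ can thus be read off from the terms $ne^{-kn}$. We take $F=\sin\phi(f)$ or $F=\cos\phi(f)$, and use
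\begin{equation}
\partial_\lambda\ev{e^{i\phi(f)}}_\lambda\big|_{\lambda=0}=2e^{-\frac12(f,Cf)}\int\big[\cosh(\beta Cf)-1\big]\dd A .
\end{equation}
Terms linear in $n$ arise from the $\tau$-independent part of the integrand between the two supports. Let $\varrho$ be the contribution of the lowest mode to $(f\circ\theta,C\,\mathsf T^nf)$, which is proportional to $e^{-n}$. Comparing these terms gives
\begin{equation}
-\sum_{k=1}^2\frac{\varrho^k}{k!}\Delta_k'(0)=2e^{\varrho}\int_0^\pi\frac{\mathrm dx}{\sin^2x}\sum_{k\ge1}\frac{(-\varrho\beta^2\sin^2x/\pi)^k}{(k!)^2}+O(\varrho^3).
\end{equation}
The convergent series for the two dimensions therefore begin with
\begin{equation}
\Delta_1=1+2\beta^2\lambda+O(\lambda^2),\qquad\Delta_2=2+\Big(4\beta^2-\frac{\beta^4}{2\pi}\Big)\lambda+O(\lambda^2),
\end{equation}
in agreement with Ref.~\cite[Eq.~(2.9)]{A}. For small $\lambda>0$, the only eigenvalues near $2$ are $\Delta_1+1$ and $\Delta_2$, and neither equals $2\Delta_1$. Thus $\mathcal O_1$ is not a generalized free field.

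\section{Conclusion and outlook}

We have constructed the Sine--Gordon model on AdS$_2$ without cutoffs, for $\beta^2<4\pi$ and all $\lambda\ge0$. The model gives a family of unitary solutions of the one-dimensional crossing equations with discrete spectrum. This family has no singularity at any finite radius, and its bulk correlation functions, including their flat-space limit, are determined by a convergent perturbation series around the free boson.

Several questions remain. We have only treated equal boundary values on the two sides of the strip. The kink sectors of Ref.~\cite{A} require couplings whose phase leaves the sector of Sec.~\ref{sec:complex}. Our flat-space limit concerns bulk correlation functions, and we have not shown that $\Delta_i/R$ tends to the particle masses. The analytic labelling of the primaries is local in $\lambda$, and we have not excluded that an individual branch escapes to infinity at finite coupling through infinitely many level crossings. It would also be interesting to construct the real-time net of local algebras on $\cH_\lambda$, to derive the flow equations of Ref.~\cite{L}, and to treat $4\pi\le\beta^2<8\pi$.

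\appendix

\section{Lee--Yang property}\label{app:LY}

Here we prove that the polynomial \eqref{eq:LY} is stable for $0<a\le1$. The zero-free domain is the one known for plane rotators~\cite{D}. We start from the determinantal gas at $a=1$~\cite{Ga,JT}, and lower $a$ by inserting conductors, arranged as the coated inclusions of Hashin and Shtrikman~\cite{HS}. We use the standard facts (see Ref.~\cite{LS}) that stability is preserved by identifying variables, rescaling them by positive factors, differentiating, setting a variable to zero and taking limits, unless the result vanishes identically.

Newman and Wu~\cite{NW} state that the Lee--Yang property fails for the whole-plane chaos when $2\pi<\beta^2<4\pi$, on the grounds that its tails are heavier than Gaussian. This is at variance with the result below. It is also at variance with the moment bound $\E|V_+(k)|^{2n}\le K^nn^{an}$ of Ref.~\cite{JSW}, which gives sub-Gaussian tails for all $a<1$. The proof below uses neither statement.

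\paragraph{The case $a=1$.} By \eqref{eq:cauchy} we have $P(z)=\det(1+\operatorname{diag}(z)\,\mathsf M)$. The two blocks of $\mathsf M$ with equal signs are Gram matrices of the Szeg\H{o} kernel, and the mixed blocks cancel in $\mathsf M+\mathsf M^*$. Hence $\mathsf M+\mathsf M^*\ge0$. If all $\re z_j>0$, the matrix $\operatorname{diag}(z)^{-1}+\mathsf M$ has a positive definite Hermitian part, and so $P(z)\ne0$.

\paragraph{Adding conductors.} We work in the unit disc, with Lebesgue measure, and write $\cE(\rho)=(\rho,C\rho)$ for the energy of a charge distribution. Let $\rho_S$ be obtained by spreading each charge $\sigma_j$, $j\in S$, uniformly over the circle of small radius $\epsilon$ around $p_j$. By the mean value property, the coefficient of $\prod_{j\in S}z_j$ in \eqref{eq:LY} equals $e^{-2\pi a\cE(\rho_S)}$ times a product of positive factors, one for each $j\in S$. Such one-body factors do not affect stability.

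Let $\Gamma_b$ be finitely many further circles, such that all the closed discs involved are disjoint. We will show that the polynomial with coefficients
\begin{equation}\label{eq:conductor}
e^{-2\pi\cE_\Gamma(\rho_S)},\qquad\cE_\Gamma(\rho)=\inf_\nu\cE(\rho+\nu),
\end{equation}
is stable. The infimum runs over charge distributions $\nu$ on the circles $\Gamma_b$ that are neutral on each of them.

Add to the gas at $a=1$ many sites with positive charge on each $\Gamma_b$. Give them the variable $t_b$ times a positive continuous weight. Extract the coefficient of $\prod_bt_b^N$, and pass from Riemann sums to integrals. The result is a stable polynomial in $z$, describing $N$ particles on each circle.

Let $\nu$ be the distribution of these particles minus the uniform distribution of mass $N$ on each circle. Let $C'$ be the smooth kernel obtained from $C$ by removing $-\frac1{2\pi}\ln|p-p'|$ when both points lie on the same circle. For a suitable choice of the weights, and up to one-body factors and a constant, the coefficient for $S$ is
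\begin{equation}\label{eq:cue}
\E_{\mathrm{CUE}}\exp\Big\{-2\pi\big[\cE(\rho_S)+2(\rho_S,C\nu)+(\nu,C'\nu)\big]\Big\}.
\end{equation}
The expectation is over independent circular unitary ensembles of size $N$, one on each circle.

Let $\xi$ be the vector of real Fourier modes of $\nu$, normalized so that $\frac12|\xi|^2$ is $2\pi$ times the logarithmic energy removed from $C$. The strong Szeg\H{o} theorem, together with the monotonicity in $N$ of the normalized Toeplitz determinants~\cite[Chs.~2 and 6]{S}, states that
\begin{equation}\label{eq:szego}
\E_{\mathrm{CUE}}\,e^{(v,\xi)}\le e^{|v|^2/2},\qquad\lim_{N\to\infty}\E_{\mathrm{CUE}}\,e^{(v,\xi)}=e^{|v|^2/2}.
\end{equation}
The integrand of \eqref{eq:cue} is a constant times $\exp[-\frac12(\xi,Q\xi)-(v,\xi)]$ with $Q$ trace class. The operator $1+Q$ represents $4\pi\cE$ and is strictly positive, so the negative part $Q_-$ of $Q$ has norm less than one. Write $\exp[\frac q2(\xi,Q_-\xi)]$ as a Gaussian average of exponentials of linear forms. Then \eqref{eq:szego} shows that the integrand has a bounded $q$-th moment for some $q>1$.

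Hence \eqref{eq:cue} converges to the corresponding Gaussian integral as $N\to\infty$. Completing the square, this integral is \eqref{eq:conductor} times a constant independent of $S$.

\paragraph{Choice of the conductors.} Define $\kappa\in(0,1)$ by $a=(1-\kappa)/(1+\kappa)$. Take disjoint small discs $B_b$ outside the $\epsilon$-balls around the $p_j$. Let $\Gamma_b$ be concentric with $B_b$, with $\sqrt\kappa$ times its radius. The potential $\varphi=C\rho_S$ is harmonic in each $B_b$. In polar coordinates in which $B_b$ has radius one, consider its modes $r^ne^{\pm in\alpha}$ with $n\ge1$. We replace $r^n$ by zero inside $\Gamma_b$, and outside $\Gamma_b$ by one of the functions
\begin{equation}
\frac{r^n-\kappa^nr^{-n}}{1-\kappa^n},\qquad\frac{r^n-\kappa^nr^{-n}}{1+\kappa^n}.
\end{equation}

The first choice preserves the boundary values on $\partial B_b$, and multiplies the energy of the mode by $(1+\kappa^n)/(1-\kappa^n)\le1/a$. It gives a function $\tilde\varphi$ that is constant on each $\Gamma_b$. Using $a\tilde\varphi$ in the Dirichlet principle, we find for every admissible $\nu$ that
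\begin{equation}
\cE(\rho_S+\nu)\ge2a(\rho_S,\tilde\varphi)-a^2\int|\nabla\tilde\varphi|^2\ge a\,\cE(\rho_S).
\end{equation}

The second choice preserves the normal derivative on $\partial B_b$. It multiplies the energy by $(1-\kappa^n)/(1+\kappa^n)$, which equals $a$ for $n=1$ and is always at most one. Its piecewise gradient is a vector field with divergence $-(\rho_S+\nu)$ for an admissible $\nu$, and the squared $L^2$ norm of such a field bounds $\cE(\rho_S+\nu)$ from above. Denoting the centre of $B_b$ by $o_b$, we obtain
\begin{equation}
\cE_\Gamma(\rho_S)\le a\,\cE(\rho_S)+\int_{(\bigcup_bB_b)^c}|\nabla\varphi|^2+\sum_b\int_{B_b}|\nabla\varphi-\nabla\varphi(o_b)|^2 .
\end{equation}

Inside the $\epsilon$-balls, $\nabla\varphi$ is bounded uniformly in $\epsilon$, and outside them it is uniformly continuous. By Vitali's covering theorem we can choose the $B_b$ arbitrarily small and covering all but an arbitrarily small part of the region outside the balls. Then $\cE_\Gamma(\rho_S)=a\,\cE(\rho_S)+O(\epsilon^2)$ for all $S$. Dividing out the one-body factors in \eqref{eq:conductor} and letting $\epsilon\to0$, we obtain \eqref{eq:LY} as a limit of stable polynomials.

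\section{Cluster expansion}\label{app:cluster}

Here we prove \eqref{eq:B} and \eqref{eq:Loc} for $\|u\|_\infty\le\lambda_*$, and that $Z(u)\ne0$. Tile $\HH$ by congruent regular polygons, which we call cells, and let $d(b,c)$ be the distance between their centres. The matrix $e^{-sd(b,c)}$ is bounded on $\ell^2$ for $s>1/2$, by the Schur test with the function $(\im\zeta)^{1/2}$. We will fix a large length $L$, and then a small $\lambda_*$. In this appendix $K$ does not depend on either of them.

\paragraph{Polymers.} For a finite set $X$ of cells, let $F_X=\prod_{c\in X}(e^{V(u1_c)}-1)$. This is an even function of $\phi$. We write each factor as
\begin{equation}
e^{V(u1_c)}-1=\frac1{2\pi i}\oint_{|s|=1/\lambda_*}e^{sV(u1_c)}\frac{\mathrm ds}{s(s-1)}.
\end{equation}
Since $Z(u')\le Z(|u'|)$ for real $u'$, the bound \eqref{eq:m} gives $\|F_X\|_{L^4}\le(K\lambda_*)^{|X|}$.

A polymer is any finite non-empty set $Y$ of cells. Its blocks $X_i$ are its maximal subsets connected by steps of length at most $L$. Its weight $w(Y)$ is the joint cumulant of the $F_{X_i}$. Expanding the product over cells and expressing moments by cumulants, we see that $Z(u)$ is the sum of $\prod w(Y)$ over all families of polymers at mutual distance greater than $L$.

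\paragraph{Diagrams.} Let $\mathsf S$ be the convolution with a smooth radial probability density supported in the unit ball. It satisfies $\|\mathsf Sf\|_2^2\le K(f,Cf)$. If $f$ and $f'$ are supported in different blocks, the mean value property gives $(f,Cf')=(\mathsf Sf,C\,\mathsf Sf')$. Let $\hat X$ be the set of cells meeting the unit neighbourhood of $X$, so that $|\hat X|\le K|X|$.

Expand each $F_X$ in Wiener chaos. Only even orders $k$ occur, and the kernel of order $k$ has norm at most $\|F_X\|_2/\sqrt{k!}$. Apply $\mathsf S$ in each variable, and restrict the kernel so that $k_b$ specified variables lie in the cell $b\in\hat X$. By symmetry and orthogonality, $k!$ times the $L^2$ norm of this restriction is at most $K^k\|F_X\|_2\prod_b\sqrt{k_b!}$.

In Wick's theorem only lines between different blocks occur. Such a line from $b$ to $c$ has operator norm at most $Ke^{-d(b,c)}$. The Cauchy--Schwarz inequality therefore gives
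\begin{equation}\label{eq:diagram}
|w(Y)|\le(K\lambda_*)^{|Y|}\sum_{n}\frac{\prod_b\sqrt{k_b!}}{\prod_{\{b,c\}}n_{bc}!}\prod_{\{b,c\}}\big(Ke^{-d(b,c)}\big)^{n_{bc}} .
\end{equation}
The sum runs over multigraphs $n=(n_{bc})$ on $\hat Y$, with degrees $k_b$, whose edges join different blocks, connect all blocks, and have an even number of ends in each $\hat X_i$. These edges are longer than $L/2$, and we call them long. The argument applies directly when the $F_X$ are even polynomials. It extends to our case by approximation, since the sum will be shown to converge.

\paragraph{Euler tours.} Choose a spanning tree of each $\hat X_i$ with edges of length at most $2L$, which we call short. Since $\hat X_i$ contains an even number of cells of odd degree, we can add each tree edge once or twice so that all degrees become even. We obtain a connected multigraph $n^+$ on $\hat Y$ with degrees $2j_b\ge\max(k_b,2)$ and at most $2|\hat Y|$ short edges. It determines $\hat Y$ and $n$, and it determines $Y$ up to $2^{|\hat Y|}$ choices.

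By the BEST theorem~\cite{BEST}, applied to an Eulerian orientation, $n^+$ has at least $\prod_b(j_b-1)!$ Euler tours. Hence at least $\prod_b(j_b-1)!\big/\prod_e n^+_e!$ distinct closed walks from a given cell traverse $n^+$, where steps are labelled as long or short. On the other hand,
\begin{equation}
\sqrt{k_b!}\le\sqrt{(2j_b)!}\le4^{j_b}(j_b-1)!\,,
\end{equation}
and $\sum_bj_b$ is the number of edges. Each term of \eqref{eq:diagram} is therefore bounded by a sum over these walks, with a factor $Ke^{-d}$ for each long step and a constant for each short step.

There are at most $K|Y|$ short steps, so the prefactor $(K\lambda_*)^{|Y|}$ makes the weight of each of them as small as we wish. The diameter of $Y$ is at most the length of the walk. Thus, for any $L$ and $\eta>0$, a sufficiently small $\lambda_*$ gives
\begin{equation}\label{eq:walks}
\sum_{Y\ni b_0}|w(Y)|\,e^{|Y|+(\operatorname{diam}Y+L)/4}\le\eta\sum_{p\ge1}(\mathsf Q^p)_{b_0b_0},\qquad
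\mathsf Q=Ke^{-3d/4}1_{d>L/2}+\eta\,1_{d\le2L}.
\end{equation}
The first term of $\mathsf Q$ has $\ell^2$ norm at most $Ke^{-L/16}$. We choose $L$ and then $\eta$ such that $\|\mathsf Q\|\le1/2$, and such that $\eta$ times the number of cells in a ball of radius $L$ is at most one.

Then \eqref{eq:walks} implies the condition of Koteck\'y and Preiss~\cite{KP}. By their theorem $Z(u)\neq0$, and the logarithm of any restricted partition function is an absolutely convergent sum over clusters. The clusters that come within distance $L$ of a set $X$ contribute at most $|X|$ in absolute value. Among them, those that extend a distance $r$ from $X$ contribute at most $|X|e^{-r/4}$.

\paragraph{Observables.} Let $O\in\cA_\ell$, which we may replace by its even part. Let $S$ be the set of cells meeting its support, so that $|S|\le K\ell$. We merge $S$ and all blocks within distance $L$ of it into one block, which carries the additional factor $O$. Then
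\begin{equation}\label{eq:obs}
\ev O_u=\sum_Yw_O(Y)\,\frac{Z(u;Y\cup S)}{Z(u)},
\end{equation}
where $Y$ may be empty, $w_O$ is the corresponding cumulant, and $Z(u;X)$ contains only the polymers at distance greater than $L$ from $X$.

The norm $\|O\|_{L^4}$ is bounded on $\cA_\ell$, so the previous estimates apply with one change. The spanning tree of the merged block may need up to $|S|$ edges of arbitrary length between cells of $S$. We account for them by adding to $\mathsf Q$ the matrix with entries $1/(4|S|)$ on $S\times S$. This costs a factor depending only on $\ell$ and $L$, and keeps the norm at most $3/4$. If $r(Y)$ is the largest distance from $S$ of a cell of $Y$, we obtain
\begin{equation}
\sum_Y|w_O(Y)|\,e^{|Y|+r(Y)/4}\le K_\ell .
\end{equation}

The quotient in \eqref{eq:obs} is bounded by $e^{|Y|+|S|}$, which proves \eqref{eq:B}. Now suppose that $u=u'$ within distance $r$ of the support of $O$. The terms of \eqref{eq:obs} with $r(Y)>r/2$ sum to at most $K_\ell e^{-r/8}$. In the remaining terms the weights $w_O$ agree, and the logarithms of the quotients differ by at most $K(|Y|+|S|)e^{-r/8}$. This proves \eqref{eq:Loc} with any $c_0<1/8$.

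\end{document}
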